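\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\inv}{^{-1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Frobenius Schur Indicators for Real Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

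\begin{abstract}
We determine whether a self-dual irreducible representation is orthogonal or symplectic, for every connected reductive algebraic group over $\R$, in terms of its complete Langlands parameter. We also compute the indicator twisted by any involution, and give a version for Arthur packets. It follows that every self-dual irreducible representation of an adjoint group is orthogonal, and that the bilinear form defined by the real Chevalley involution is always symmetric. For simple groups the central character determines the sign, except in the case of $SL(4k+2,\R)$ with $k\ge1$.
\end{abstract}
\maketitle

\section{Introduction}

The Frobenius Schur indicator $\epsilon(\pi)$ of an irreducible representation $\pi$ is $1$ if $\pi$ is orthogonal, $-1$ if it is symplectic, and $0$ if it is not self-dual. We compute it for all irreducible admissible representations of $G(\R)$, where $G$ is any connected reductive algebraic group over $\R$.

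Let $Z$ be the center of $G$, let $\rho^\vee$ be the half sum of the positive coroots, and put $z_\rho=\exp(2\pi i\rho^\vee)\in Z$. Denote the central character of $\pi$ by $\chi_\pi$. Adams \cite[\S5]{A} proved that
\begin{equation}\label{e:adams}
\epsilon(\pi)=\chi_\pi(z_\rho),
\end{equation}
provided \emph{every} irreducible representation of $G(\R)$ is self-dual. In general \eqref{e:adams} is false, and no other central element repairs it (Example \ref{ex:sl6}). An L-packet can even contain both orthogonal and symplectic representations (Example \ref{ex:packet}). So the answer has to involve the internal parametrization of the packet.

Let $\wt G$ be the universal cover of the dual group $G^\vee$. The kernel of $\wt G\to G^\vee$ is the group of algebraic characters of $Z$. Let $\phi:W_\R=\C^\times\cup j\C^\times\to{}^LG$ be the Langlands parameter of $\pi$, and let $\wt S_\phi$ be its centralizer in $\wt G$. Fix a strong real form lying over $G(\R)$. The correspondence of \cite{ABV} then attaches to $\pi$ a character $s\mapsto\langle s,\pi\rangle$ of the component group of $\wt S_\phi$; see Section \ref{s:llc}. Write $\iota$ for the pinned automorphism of $G^\vee$ which is inner to the Chevalley involution. The group $\wt G\rtimes\langle\iota\rangle$ acts on ${}^LG$.

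\begin{definition}\label{d:C}
Let $\cC_\phi$ be the set of elements of the coset $\wt G\iota$ which centralize $\phi(W_\R)$. Choose a lift $\wt y$ of $\phi(j)$ to $\wt G\rtimes\mathrm{Gal}(\C/\R)$. For $c\in\wt S_\phi\cup\cC_\phi$ the commutator $[c,\wt y]=c\wt yc\inv\wt y\inv$ is a character of $Z$. Set
$$\eta(c)=[c,\wt y](z_\rho)=\pm1.$$
\end{definition}

This sign does not depend on the lift, because $z_\rho^2=1$ and $z_\rho$ is fixed by all automorphisms. The set $\cC_\phi$ is empty or a coset of $\wt S_\phi$.

\begin{theorem}\label{t:main}
An irreducible representation $\pi$ of $G(\R)$ is self-dual if and only if $\cC_\phi$ is nonempty and $c\mapsto\eta(c)\langle c^2,\pi\rangle$ is constant on it. In this case
$$\epsilon(\pi)=\chi_\pi(z_\rho)\,\eta(c)\,\langle c^2,\pi\rangle\qquad(c\in\cC_\phi).$$
\end{theorem}

Thus, up to the factor $\chi_\pi(z_\rho)$, the indicator of $\pi$ is a twisted Frobenius Schur indicator of the character $\langle\,\cdot\,,\pi\rangle$. If $-1$ is in the Weyl group then $\iota$ acts trivially, and taking $c=\iota$ gives \eqref{e:adams}.

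For tempered $\pi$ the criterion for self-duality is essentially Kaletha's description of the contragredient \cite{Ka}, which refines that of Adams and Vogan \cite{AV1}. The new point is the sign. For real groups, McLean \cite{M} obtained formulas for Langlands quotients of principal series, and Cui \cite{C} related $\epsilon$ to the real-quaternionic indicator. For $p$-adic groups, Prasad \cite{P2} treated generic representations under a hypothesis on the group, and Prasad and Ramakrishnan \cite{PR} treated discrete series of inner forms of $GL(n)$. The idea of viewing $c^2$ as the sign of a discrete parameter appears in \cite[\S7.3]{PR}.

\begin{theorem}\label{t:adjoint}
If $G$ is adjoint then every self-dual irreducible representation of $G(\R)$ is orthogonal.
\end{theorem}

This follows from a complete answer for simple groups.

\begin{theorem}\label{t:simple}
Suppose $G(\C)$ has simple Lie algebra, or $G(\R)$ is a complex group. Then \eqref{e:adams} holds for all self-dual irreducible $\pi$, with the following two families of exceptions.
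\begin{enumerate}
\item[(a)] $G(\R)=SL(2n,\R)$, $n\ge2$. Then $\pi$ occurs in an irreducible representation $\Pi$ of $GL(2n,\R)$ with $\Pi^*\simeq\Pi\otimes(\sgn\det)^k$ for some $k\in\{0,1\}$, and $\epsilon(\pi)=(-1)^{nk}$.
\item[(b)] $G(\R)=Spin(p,q)$, $p\equiv q\equiv3\pmod4$. Then $\epsilon(\pi)=\chi_\pi(-z_\rho)$, where $-1$ generates the kernel of the map to $SO(p,q)$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:main} is a special case of Theorem \ref{t:twisted}, which computes the indicator twisted by an arbitrary algebraic involution. The most important example is the fundamental Chevalley involution $C$ of \cite{A}, for which Adams proved that $\pi^C\simeq\pi^*$ for all irreducible $\pi$.

\begin{corollary}\label{c:chev}
Every irreducible representation of $G(\R)$ has a nondegenerate symmetric bilinear form satisfying $B(gv,C(g)v')=B(v,v')$.
\end{corollary}

We also find out which representations are defined over $\R$. Call $\pi$ real (respectively quaternionic) if it commutes with a conjugate linear operator of square $1$ (respectively $-1$).

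\begin{corollary}\label{c:real}
Write $\pi$ as the Langlands quotient of $\Ind(\pi_L\otimes e^\nu)$, with $\pi_L$ an irreducible tempered representation of a Levi subgroup, and $\nu$ real and strictly dominant. Then $\pi$ is real, quaternionic or neither according as $\epsilon(\pi_L)$ is $1$, $-1$ or $0$.
\end{corollary}

Finally, let $\psi$ be an Arthur parameter. Each member $\pi$ of its packet, as defined in \cite{ABV}, comes with a representation $\kappa_\pi$ of the component group of $\wt S_\psi$. This group need not be abelian. Define $\cC_\psi$ and $\eta$ as in Definition \ref{d:C}.

\begin{theorem}\label{t:arthur}
Suppose $\cC_\psi\ne\emptyset$, $\pi$ is a self-dual member of the packet of $\psi$, and $\kappa_\pi$ is irreducible. Then
$$\epsilon(\pi)=\chi_\pi(z_\rho)\cdot\operatorname*{mean}_{c\in\cC_\psi}\ \eta(c)\tr\kappa_\pi(c^2).$$
\end{theorem}

The function being averaged factors through a finite quotient of $\cC_\psi$. Proposition \ref{p:arthur} gives a statement for reducible $\kappa_\pi$.

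\section{Signs of Langlands Quotients}\label{s:induced}

We identify algebraic groups with their complex points, and irreducible representations with their Harish-Chandra modules. Let $\beta$ be an algebraic automorphism of $G(\R)$ with $\beta^2=1$. Choose a Cartan involution $\theta$ commuting with it, and put $K=G^\theta$.

If $\pi^\beta\simeq\pi^*$ there is a nonzero form with $B(gv,\beta(g)v')=B(v,v')$, unique up to scalar. Define $\epsilon_\beta(\pi)$ by $B(v,v')=\epsilon_\beta(\pi)B(v',v)$.

Suppose $r=k\beta\in K(\R)\rtimes\langle\beta\rangle$, and $L\subset G(\R)$ is a subgroup which is normalized by $r$ and contains $r^2$. An \emph{$r$-form of sign $\varepsilon$} on a representation of $L$ is a bilinear form $b$ satisfying
\begin{equation}\label{e:rform}
b(lv,rlr\inv v')=b(v,v')\quad(l\in L),\qquad b(v,v')=\varepsilon\,b(v',r^2v).
\end{equation}
For example $B(v,k\inv v')$ is an $r$-form on $\pi$ of sign $\epsilon_\beta(\pi)$.

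We use the Langlands classification in the form of \cite[\S6]{ALTV}. Let $H$ be a $\theta$-stable Cartan subgroup defined over $\R$. Put $T=H^\theta$, and write $H(\R)=T(\R)A$ with $A$ a vector group. Let $M$ be the centralizer of $A$, and set $M_1=H(\R)M(\R)^0$. The roots of $M$ are the imaginary roots, i.e.\ those fixed by $\theta$.

A limit of relative discrete series $\pi_M$ of $M_1$ is given by a system $\Psi$ of positive imaginary roots and a character $\Lambda$ of $H(\R)$. We normalize $\Lambda$ so that $A$ acts by $\Lambda|_A$, and the lowest $K\cap M_1$-type has highest weight $\Lambda|_{T(\R)}$ with respect to the compact roots of $\Psi$. This type has multiplicity one. The standard module is $I=\Ind_{M_1N}^{G(\R)}\pi_M$, where $M(\R)N$ is a parabolic subgroup.

If the data are final, $I$ has an irreducible Langlands subquotient $J(\Psi,\Lambda)$. The lowest $K$-types of $I$ have multiplicity one, and all of them lie in $J(\Psi,\Lambda)$. The contragredient of $J(\Psi,\Lambda)$ is $J(-\Psi,\Lambda\inv)$.

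\begin{proposition}\label{p:sign}
Suppose $r\in K(\R)\beta$ normalizes $H$, and satisfies $r^2\in T(\R)$, $r\Psi=-\Psi$ and $r\Lambda=\Lambda\inv$. Then $\epsilon_\beta(J(\Psi,\Lambda))=\Lambda(r^2)$.
\end{proposition}

The proof starts with the extremal weight argument of \cite[\S5]{A}. For $p$-adic groups, the comparison of a sign with a twisted sign on a Levi subgroup is studied in \cite{RS}.

\begin{proof}
Put $J=J(\Psi,\Lambda)$ and $\varepsilon=\Lambda(r^2)$. The hypotheses imply $J^\beta\simeq J^*$. Since $r$ commutes with $r^2$ we have $\varepsilon=\pm1$.

\emph{Step 1: the Levi subgroup.}
The twist of $\pi_M$ by $r$ is its contragredient. So there is a nondegenerate form $b$ on $\pi_M$ satisfying the first condition of \eqref{e:rform}. The form $b(v',r^2v)$ satisfies it as well, and therefore the second condition holds for some scalar.

The form $b$ is nondegenerate on the lowest $K\cap M_1$-type. There it pairs the weight $\Lambda$ only with the weight $r\Lambda\inv=\Lambda$. So $b(v,v)\ne0$ for the highest weight vector $v$. Taking $v'=v$ shows that $b$ has sign $\varepsilon$.

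\emph{Step 2: induction.}
Put $N'=rNr\inv$ and $\nu=\rho_N-\rho_{N'}$, where $\rho_N$ is the half sum of the weights of $A$ on the Lie algebra of $N$. Then $r\nu=-\nu$, so $b$ is an $r$-form on $\pi_M\otimes e^{s\nu}$ for all $s\in\C$. On $I_s=\Ind_{M_1N}^{G(\R)}(\pi_M\otimes e^{s\nu})$ define
$$B_s(f,f')=\int_{M_1(N\cap N')\backslash G(\R)}b\bigl(f(g),f'(rgr\inv)\bigr)\,dg.$$
The integrand transforms by the modular character of $M_1(N\cap N')$, so it is a density.

Integrating first over $(N\cap N')\backslash N'$ expresses $B_s$ as the standard intertwining operator from $N$ to $N'$, followed by the perfect pairing given by integration over $K(\R)$. Now $\nu$ is strictly positive on every root of $N$ which is not a root of $N'$. The intertwining operator is a product of rank one operators attached to these roots. By \cite{KS} the integral converges absolutely for $\operatorname{Re}s\gg0$, and on each $K$-isotypic space the operator continues meromorphically and is invertible for generic $s$. (If $N=N'$ it is the identity.)

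The first condition of \eqref{e:rform} for $B_s$ is the invariance of the integral. For the second, note that $g\mapsto rgr\inv$ multiplies the integral by a positive constant. This constant is $1$ because $r^2\in T(\R)$. Make this substitution, and then replace $g$ by $gr^2$:
\begin{align*}
B_s(f,f')&=\int b\bigl(f(rgr\inv),\pi_M(r^2)f'(gr^{-2})\bigr)\,dg\\
&=\varepsilon\int b\bigl(f'(gr^{-2}),f(rgr\inv)\bigr)\,dg=\varepsilon B_s(f',r^2f).
\end{align*}

\emph{Step 3: the Langlands subquotient.}
Let $E\subset I_s$ be the sum of the lowest $K$-types, which is independent of $s$, and let $p_E$ be the projection onto it. Since $J^\beta\simeq J^*$, this set of $K$-types is stable under the $r$-twisted dual. Hence $B_s|_E$ is not identically zero. Its leading Laurent coefficient $B^0$ at $s=0$ satisfies
$$B^0(p_Egv,v')=B^0(v,p_Erg\inv r\inv v'),\qquad B^0(v,v')=\varepsilon B^0(v',r^2v),$$
where $g\in G(\R)$ acts through $I_0$.

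The space $E$ is also the sum of the lowest $K$-types of $J$, so the operators $p_Egp_E$ act irreducibly on it. The $r$-form of $J$ is nondegenerate on $E$ and satisfies the first identity. By Schur's lemma it is a multiple of $B^0$ there. Therefore its sign is $\varepsilon$.
\end{proof}

\section{Langlands Parameters}\label{s:llc}

We recall the correspondence of \cite[Chapters 10--13]{ABV}, in the language of \cite{AA}.

Fix a pinning of $G$, with Cartan subgroup $H$, positive roots $\Delta^+$ and simple root vectors $X_\alpha$. Let $X=X^*(H)$, let $Q\subset X$ be the root lattice, $W$ the Weyl group, $w_0$ its long element, and $\rho$ the half sum of $\Delta^+$. The dual group is also pinned, with Cartan subgroup $H^\vee$ and $X_*(H^\vee)=X$. For $t\in X_\C$ put $e(t)=\exp(2\pi it)\in\wt G$. The kernel of $\wt G\to G^\vee$ is $e(X)\simeq X/Q$.

We name pinned automorphisms of either group by their action on $X$; thus $\iota=-w_0$. The inner class of $G(\R)$ is given by a pinned involution $\delta$, and ${}^LG=G^\vee\rtimes\langle\delta^\vee\rangle$, with $\delta^\vee$ acting by $-w_0\delta$. In semidirect products these symbols denote distinct commuting elements of order two, even if they act trivially or in the same way.

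A \emph{strong involution} is an element $x\in G\delta$ such that $x^2\in Z$ has finite order. It defines the Cartan involution $\Int(x)$ of a real form, with $K=K_x$ the centralizer of $x$ in $G$. The correspondence classifies pairs $(x,\pi)$, with $\pi$ an irreducible $(\mathfrak g,K_x)$-module, up to conjugation by $G$.

Let $\sigma_u$ be the Tits representative of $u\in W$, and put $\sigma_0=\sigma_{w_0}$. These representatives multiply when lengths add. We use the following standard facts \cite[\S5]{AV1}, \cite[\S9.3]{S}:
\begin{equation}\label{e:tits}
\sigma_u\sigma_{u\inv}=\exp(\pi i(\rho^\vee-u\rho^\vee)),\qquad\sigma_0^2=z_\rho,\qquad\sigma_0\sigma_u\sigma_0\inv=\sigma_{w_0uw_0};
\end{equation}
and $\sigma_uX_\alpha=X_{u\alpha}$ if $\alpha$ and $u\alpha$ are both simple.

From now on $\theta=u\delta$ ($u\in W$) denotes an involution of $H$. Let $\Psi$ be the set of imaginary roots in $\Delta^+$. A root is real if $\theta\alpha=-\alpha$. Write $-\theta=u'\delta^\vee$, and set
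$$\xi_\theta=\exp(\pi i\rho^\vee)\sigma_u\delta\in G\delta,\qquad\xi^\vee_\theta=e(\rho/2)\sigma_{u'}\delta^\vee\in\wt G\delta^\vee.$$

\begin{lemma}\label{l:base}
\begin{enumerate}
\item[(a)] We have $\xi_\theta^2=z_\rho$ and $(\xi_\theta^\vee)^2=e(\rho)$.
\item[(b)] There is $p\in W$ such that $\Delta'=p\inv\Delta^+$ has the same real and imaginary roots as $\Delta^+$, the simple roots of $\Psi$ are simple in $\Delta'$, and $\Delta'\setminus\Psi$ is stable under $-\theta$. Suitable representatives of $p$ conjugate $\xi_\theta$ and $\xi^\vee_\theta$ to $\xi_{\theta'}$ and $\xi^\vee_{\theta'}$, where $\theta'=p\theta p\inv$.
\item[(c)] The simple roots of $\Psi$ are noncompact for $\xi_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{e:tits}, since $\delta u\delta=u\inv$.

Suppose $\alpha$ is simple, $\theta\alpha>0$ and $\theta\alpha\ne\alpha$. Let $s$ be its reflection. Then $su\delta(s)$ has length $\ell(u)+2$. Since conjugation by $\exp(\pi i\rho^\vee)$ inverts $\sigma_s$, we get $\xi_{s\theta s}=\sigma_s\inv\xi_\theta\sigma_s$. The same computation in $\wt G$, starting from $-s\theta s$, gives $\xi^\vee_\theta=\sigma_s\inv\xi^\vee_{s\theta s}\sigma_s$. The reflection $s$ does not change the sign of any real or imaginary root.

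Repeat this until we reach an involution $\theta'$ which takes every non-imaginary simple root to a negative root. Then $(1-\theta')\rho^\vee$ is zero on the imaginary simple roots, positive on the other simple roots, and negated by $\theta'$. So the imaginary roots are spanned by simple roots, and $\theta'$ takes all other positive roots to negative ones. This gives (b).

If $\alpha$ is simple and imaginary then $\sigma_u\delta$ fixes $X_\alpha$, so $\xi_\theta$ negates it. Applying this to $\theta'$ gives (c).
\end{proof}

Let $\phi$ be a Langlands parameter. Write $\phi(z)=z^\gamma\bar z^{\gamma'}$ for $z\in\C^\times$, and $y=\phi(j)$. The centralizer $L^\vee$ of $\phi(\C^\times)$ in $G^\vee$ is a Levi subgroup, on which $y$ acts as an involution. We say $\phi$ is in \emph{standard position} if $H^\vee$ is a $y$-stable, maximally split Cartan subgroup of $L^\vee$, and $\operatorname{Re}\gamma$ is dominant.

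Assume this, and define $\theta$ by requiring that $y$ act on $X$ by $-\theta$. Then $\gamma'=-\theta\gamma$. Fix a lift of $y$ and write it as
$$\wt y=e(\mu)\,\xi^\vee_\theta\qquad(\mu\in X_\C).$$
Let $\cX_\theta$ be the set of strong involutions which normalize $H$ and act on it by $\theta$. For $x\in\cX_\theta$ let $2\rho_n(x)$ be the sum of the noncompact roots in $\Psi$. Let $\rho'$ be the half sum of $\Delta'$, and put
\begin{equation}\label{e:lambda}
\lambda_0=\tfrac12(1+\theta)\gamma-(1-\theta)\mu-\rho',\qquad\lambda_x=\lambda_0+2\rho_n(x).
\end{equation}
By Lemma \ref{l:base}(a) we have $e(\lambda_0)=e(\lambda_x)=\omega$, where
\begin{equation}\label{e:omega}
\omega=e\bigl(\tfrac12(\gamma-\gamma')\bigr)\,\wt y^{-2}.
\end{equation}
Since $y^2=\phi(-1)$, the element $\omega$ is a character of $Z$, and $\lambda_x\in X$. Let $\Lambda_x$ be the character of $H(\R)$ which is $\lambda_x$ on $T(\R)$ and $e^\gamma$ on $A$.

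This is Langlands' construction \cite[\S\S10.5, 11]{B}. Indeed, suppose $\Delta'=\Delta^+$. Then $u'$ is the long element of the Weyl group of $M$, the image of $\phi$ lies in ${}^LM$, and $\wt y=e(\mu+\rho/2)\sigma_{u'}\delta^\vee$. The highest weight which that construction assigns to the lowest $K\cap M_1$-type is
$$\tfrac12(1+\theta)\gamma-(1-\theta)(\mu+\rho/2)+\rho_i-2\rho_c,$$
where $\rho_i$ and $\rho_c$ are the half sums of $\Psi$ and of its compact roots. This equals $\lambda_x$, because $\frac12(1-\theta)\rho=\rho-\rho_i$. The general case follows by conjugating with $p$.

Put $J(x)=J(\Psi,\Lambda_x)$, or $J(x)=0$ if $\gamma$ is orthogonal to a compact simple root of $\Psi$. It depends on $x$ only through $\Int(x)$. If it is nonzero, its central character agrees with $\omega$ on $Z\cap K(\R)$. The correspondence consists of the following statements.

\begin{enumerate}
\item[(L1)] The nonzero pairs $(x,J(x))$, with $x\in\cX_\theta$ taken up to conjugation by $H$, are pairwise inequivalent and form the L-packet of $\phi$.
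\item[(L2)] Every component of $\wt S_\phi$ contains an element $e(t)$ with $(1+\theta)t\in X$.
\item[(L3)] Up to conjugation by $H$ we may write $x=\exp(\pi iv)\xi_\theta$, with $v\in\mathfrak h^\theta$ and $\exp(2\pi iv)\in Z$. Then $\langle e(t),J(x)\rangle=\exp(2\pi i\langle t,v\rangle)$.
\end{enumerate}

\begin{remark}
Theorem \ref{t:main} does not depend on the choice of Whittaker datum. Another choice replaces $\xi_\theta$ in (L3) by an element $h\xi_\theta$ which also satisfies (a) and (c) of the Lemma. Then $h\in Z(M)$ and $h\theta(h)=1$. The character lattice of $Z(M)/Z$ has a basis permuted by $-\theta$, so the fixed points of $-\theta$ in this torus are connected. Therefore $h\xi_\theta$ is $H$-conjugate to a central multiple of $\xi_\theta$. Multiplying $x$ by the same central element restores $v$, and does not change $J(x)$.
\end{remark}

\section{The Frobenius Schur Indicator}\label{s:main}

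Fix a strong involution $x$, and an involution $\beta$ of the corresponding real form which commutes with $\Int(x)$. Let $\beta_0$ be the pinned involution inner to $\beta$; it commutes with $\delta$. In $G\rtimes\langle\delta,\beta_0\rangle$ choose $\dot\beta\in G\beta_0$ acting on $G$ by $\beta$. Then
$$\dot\beta^2\in Z,\qquad z_\beta=\dot\beta x\dot\beta\inv x\inv\in Z.$$
Put $w=w_0\beta_0$. Let $\iota_\beta$ be the pinned involution of $\wt G$ acting on $X$ by $-w$, and let $\cC_\phi^\beta$ be the set of elements of $\wt G\iota_\beta$ which centralize $\phi(W_\R)$.

\begin{theorem}\label{t:twisted}
Let $\pi$ be an irreducible $(\mathfrak g,K_x)$-module with parameter $\phi$. Fix a lift $\wt y$ of $\phi(j)$, define $\omega$ by \eqref{e:omega}, and put
$$f(c)=[c,\wt y](z_\rho z_\beta)\,\langle c^2,\pi\rangle\qquad(c\in\cC_\phi^\beta).$$
Then $\pi^\beta\simeq\pi^*$ if and only if $\cC_\phi^\beta$ is nonempty and $f$ is constant. In this case
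$$\epsilon_\beta(\pi)=\omega(z_\rho\dot\beta^{-2})\,f(c).$$
\end{theorem}

If $\beta=1$ we may take $\dot\beta^2=z_\beta=1$, and this is Theorem \ref{t:main}.

The proof depends on choosing a Borel subgroup which is adapted to $c$, rather than to the parabolic subgroup from which $\pi$ is induced.

\begin{lemma}\label{l:position}
Suppose $\cC_\phi^\beta\ne\emptyset$. After conjugating $\phi$ we may assume that it is in standard position, and that $\cC^\beta_\phi$ contains an element $e(t)\iota_\beta$.
\end{lemma}

\begin{proof}
Let $c\in\cC^\beta_\phi$. It acts on $L^\vee$, commuting with $y$. Let $S^0$ be the identity component of $(L^\vee)^y$, which is the image of the identity component of $\wt S_\phi$.

Choose a maximal $y$-split torus of $L^\vee$, a Weyl chamber for it, and a Cartan and Borel subgroup of its centralizer. The group $S^0$ is transitive on the first two choices, and contains the derived group of this centralizer \cite{KR}. So after changing $c$ within its component we may assume that it preserves all of these choices. They determine a maximally split $y$-stable Cartan subgroup of $L^\vee$, and a positive system for $L^\vee$.

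Order the remaining roots of $G^\vee$ lexicographically by their values on $\operatorname{Re}\gamma$, $\operatorname{Im}\gamma$, $\operatorname{Re}\gamma'$, $\operatorname{Im}\gamma'$. The resulting positive system for $G^\vee$ is preserved by $c$. Conjugate it to the standard one. Then $\phi$ is in standard position, and $c\iota_\beta\inv$ preserves the standard Cartan and Borel subgroups, so it is of the form $e(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:twisted}]
By \cite{AV1} the contragredient composes the parameter with the Chevalley involution. So $(\pi^*)^\beta$ has parameter $\iota_\beta\circ\phi$, and if $\cC^\beta_\phi$ is empty then $\pi^\beta\not\simeq\pi^*$.

Otherwise take $\phi$ as in Lemma \ref{l:position}. Then $w\gamma=-\gamma$, and $w$ commutes with $\theta$. Conjugating $x$, $\dot\beta$, $\pi$ and the real form simultaneously, we may assume that $H$ is defined over $\R$, $x=\exp(\pi iv)\xi_\theta$ and $\pi=J(x)$. Put
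\begin{equation}\label{e:m}
m=\exp\bigl(\pi i(1-w)(v+\rho^\vee)\bigr)=\exp\bigl(\pi i(1-w)v\bigr)z_\rho\in H.
\end{equation}
We write $(1-\theta)H=\{h\theta(h)\inv\mid h\in H\}$, and similarly for $w$.

\emph{Step 1: the dual side.}
Since $\iota_\beta$ is pinned and commutes with $\theta$, it fixes $\xi_\theta^\vee$. Therefore, for $c=e(t)\iota_\beta$,
$$[c,\wt y]=e(\tau_t),\quad\text{where}\quad\tau_t=(1+\theta)t-(1+w)\mu.$$
So $c\in\cC_\phi^\beta$ if and only if $\tau_t\in X$. By (L2) these elements meet every component of $\cC^\beta_\phi$. As $t$ varies over them, $\tau_t$ runs over a full coset of $X^\theta$.

We have $c^2=e((1-w)t)$ and $(1-w)\tau_t=(1+\theta)(1-w)t$. Since $\theta v=v$, (L3) gives $\langle c^2,\pi\rangle=\exp(\pi i\langle\tau_t,(1-w)v\rangle)$. Hence
\begin{equation}\label{e:f}
f(c)=\tau_t(mz_\beta).
\end{equation}
The function $f$ is locally constant. It is therefore constant if and only if $X^\theta$ is trivial on $mz_\beta$, that is,
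\begin{equation}\label{e:cond}
mz_\beta\in(1-\theta)H.
\end{equation}

\emph{Step 2: the shift by $\rho'$.}
We claim that there is $\tau_1\in Q$ with
\begin{equation}\label{e:tau1}
(1+w)\rho'=(1-\theta)\tau_1,\qquad\tau_1(mz_\beta)=1.
\end{equation}
The element $(1+w)\rho'$ is the sum of the roots in $R=\Delta'\cap w\Delta'$. Since $w\Delta^+=-\Delta^+$, Lemma \ref{l:base}(b) shows that $R$ contains no real or imaginary roots. The commuting involutions $w$ and $-\theta$ preserve $R$, and neither has a fixed point.

Choose a root $\alpha$ in each orbit of the group they generate. Let $\tau_1$ be the sum of $\alpha+w\alpha$ over the orbits of size four, and of $\alpha$ over the orbits of size two. This gives the first identity.

For the second, roots are trivial on $z_\rho z_\beta$, so
$$\alpha(mz_\beta)=\exp(\pi i\langle\alpha-w\alpha,v\rangle).$$
The contributions of $\alpha$ and $w\alpha$ cancel. In an orbit of size two we have $w\alpha=-\theta\alpha$, and the contribution is $\exp(2\pi i\langle\alpha,v\rangle)$. This is $1$ because $\exp(2\pi iv)$ is central. The claim follows.

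Combining \eqref{e:lambda} and \eqref{e:tau1} with $w\gamma=-\gamma$ gives
\begin{equation}\label{e:key}
(1+w)\lambda_0=(1-\theta)(\tau_t-\tau_1).
\end{equation}

\emph{Step 3: self-duality.}
Put $n_0=\sigma_0\beta_0$. By \eqref{e:tits} we have $n_0^2=z_\rho$, and $n_0$ commutes with $\sigma_u\delta$. Therefore
$$x':=n_0xn_0\inv=m\inv x\in\cX_\theta.$$
Conjugation by $n_0$ takes $\pi^*=J(-\Psi,\Lambda_x\inv)$ to the $(\mathfrak g,K_{x'})$-module $J(\Psi,w\Lambda_x\inv)$. We have $-w\gamma=\gamma$ and $-w\rho_n(x)=\rho_n(x')$. Also $-w\lambda_0$ and $\lambda_0$ agree on $T$, by \eqref{e:key}. So this module is $J(x')$.

Since $\dot\beta\in Gn_0$, the pair $(z_\beta x,(\pi^*)^\beta)$ is equivalent to $(x',J(x'))$. On the other hand $\pi=J(z_\beta x)$. By (L1), $\pi^\beta\simeq\pi^*$ if and only if $z_\beta x$ is $H$-conjugate to $m\inv x$. This is condition \eqref{e:cond}, which proves the first assertion.

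\emph{Step 4: the sign.}
Assume \eqref{e:cond}, and choose $h\in H$ with $h\theta(h)\inv=mz_\beta$. Then $hn_0$ and $\dot\beta$ both conjugate $x$ to $z_\beta x$, so $k=hn_0\dot\beta\inv$ lies in $K$. The element $r=k\beta$ of $K\rtimes\langle\beta\rangle$ acts on $H$ by $w$.

The normalizer of $H$ in $K\rtimes\langle\beta\rangle$ has identity component $T^0$. By its Cartan decomposition each component meets $K(\R)\rtimes\langle\beta\rangle$. So after multiplying $h$ by an element of $T^0$ we may assume $k\in K(\R)$. We have
$$r^2=(hn_0)^2\dot\beta^{-2}=h\,w(h)\,z_\rho\dot\beta^{-2}\in T(\R).$$

The element $r$ preserves the set of noncompact imaginary roots, and $r\Psi=-\Psi$. Hence $(1+w)\rho_n(x)=0$, and \eqref{e:key} holds with $\lambda_x$ in place of $\lambda_0$. In particular $r\Lambda_x=\Lambda_x\inv$. Proposition \ref{p:sign} now gives
\begin{align*}
\epsilon_\beta(\pi)=\lambda_x(r^2)&=\omega(z_\rho\dot\beta^{-2})\cdot\bigl((1+w)\lambda_x\bigr)(h)\\
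&=\omega(z_\rho\dot\beta^{-2})\cdot(\tau_t-\tau_1)(mz_\beta).
\end{align*}
The last factor is $f(c)$, by \eqref{e:f} and \eqref{e:tau1}.
\end{proof}

Step 4 also gives a formula which involves only lattices. Equations of this kind occur in the extended parameters of \cite{AV2}.

\begin{corollary}\label{c:lattice}
Take $\beta=1$, so $w=w_0$. Suppose $\pi=J(x)$ is self-dual, with $\phi$ as in Lemma \ref{l:position} and $m$ as in \eqref{e:m}. Then there is $\tau\in X$ satisfying
\begin{equation}\label{e:tau}
(1-\theta)\tau=(1+w)\lambda_x,
\end{equation}
and for any such $\tau$ we have $\epsilon(\pi)=\chi_\pi(z_\rho)\,\tau(m)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{c:chev}]
Take $\beta=C$. We have $\pi^C\simeq\pi^*$ by \cite{A}. Here $w=-1$, so $\iota_\beta$ acts trivially. Thus $c=\iota_\beta$ lies in $\cC^\beta_\phi$, and $f(c)=1$. The element $\dot\beta$ inverts a Cartan subgroup, so it is conjugate to $h\sigma_0\beta_0$ for some $h\in H$. Therefore $\dot\beta^2=z_\rho$, and Theorem \ref{t:twisted} gives $\epsilon_C(\pi)=1$.
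\end{proof}

\begin{proof}[Proof of Corollary \ref{c:real}]
By uniqueness of the Langlands data, $\overline\pi\simeq\pi$ if and only if $\overline{\pi_L}\simeq\pi_L$. A conjugate linear automorphism of $\pi_L$ of square $\pm1$ induces one of the induced representation, and hence of its unique irreducible quotient, with the same square. Since $\pi_L$ is unitary, this square is $\epsilon(\pi_L)$.
\end{proof}

\section{Simple Groups}\label{s:simple}

Keep the notation of Corollary \ref{c:lattice}. We need to evaluate $\tau(m)$. Note that $m\in(1-w)H$. We use three observations.

\begin{enumerate}
\item[(A)] If $\tau$ can be chosen in $X^w$ then $\tau(m)=1$. This is possible if $H^1(\langle\theta\rangle,X^w)=0$, since $(1+w)\lambda_x$ lies in $X^w$ and is negated by $\theta$. In particular it is possible if $\theta$ permutes a basis of $X^w$.
\item[(B)] If $wv=-v$ then $m=\exp(2\pi iv)z_\rho=x^2$. This element is central and inverted by $w$, so it has order at most two.
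\item[(C)] We may add $(1+\theta)\zeta$ to $v$, for any coweight $\zeta$. This replaces $x$ by a central multiple of an $H$-conjugate.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:simple}]
If $-1\in W$ then $X^w=0$. If $G(\R)$ is complex then $\theta$ interchanges two summands of $X^w$. In both cases (A) applies. This leaves types $E_6$, $D_N$ with $N\ge5$ odd, and $A_{N-1}$ with $N\ge3$.

\emph{Type $E_6$.}
In Bourbaki's numbering $Q^w$ has basis $\alpha_1-\alpha_6$, $\alpha_3-\alpha_5$. It is a hexagonal lattice, and has odd index in $X^w$. If $\theta$ acts on it trivially or by a reflection, then it permutes a basis, and (A) applies. Otherwise $\theta=-1$ on $\mathfrak h^w$, so $wv=-v$. Since $Z$ has odd order, (B) gives $m=1$.

\emph{Type $D_N$.}
In the usual coordinates $\mathfrak h^w=\C e_N$. If $\theta e_N=e_N$ then (A) applies. If $\theta e_N=-e_N$ then (B) applies to every choice of $x$, so $m=x^2\in Z\cap(1-w)H$. The torus $(1-w)H$ lies in the image of $Spin(2N-1)$. So $m=1$ unless $G=Spin(2N)$ and $x^2=-1$.

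If $\delta$ acts trivially we can make $x^2=1$, by multiplying $x$ by a central element of order four. Otherwise $G(\R)=Spin(p,q)$ with $p$ and $q$ odd. Then $\delta$ inverts $Z$, so $x^2$ depends only on the real form. We compute it using $g\delta$, where $g\in Spin(2N-1)$ lifts $\operatorname{diag}(1_p,-1_{q-1})$. This gives $x^2=(-1)^{(q-1)/2}$.

It remains to consider case (b) of the Theorem. Here $-1=\exp(2\pi ie_N)$. Pair \eqref{e:tau} with $e_N$. If $\theta e_N=e_N$ we get $\langle\lambda_x,e_N\rangle=0$, so $\tau(m)=1=\chi_\pi(-1)$. If $\theta e_N=-e_N$ we get $\langle\tau,e_N\rangle=\langle\lambda_x,e_N\rangle$, so $\tau(m)=\tau(-1)=\chi_\pi(-1)$.

\emph{Type $A_{N-1}$, equal rank.}
Write $G=SL(N)/\mu_d$. Then $X$ consists of the vectors in $\Z^N/\Z(1,\dots,1)$ whose sum is divisible by $d$. The commuting permutations $\theta$ and $w$ define an action of $(\Z/2)^2$ on $\{1,\dots,N\}$.

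Lift $\tau$ to $\Z^N$. The vector $(1-\theta)\tau$ is fixed by $w$ and negated by $\theta$. Since $w$ fixes at most one index, any index in a non-free orbit is fixed by $\theta$ or $\theta w$. So this vector is supported on the free orbits, and equals $(1-\theta)(1+w)\zeta$ for some $\zeta\in\Z^N$.

Suppose some orbit is not free. It has size one or two, and $(1+w)\zeta$ has even sum. Subtracting a multiple of the characteristic vector of this orbit, we can make the sum zero. The result is a solution of \eqref{e:tau} in $X^w$, and (A) applies.

Suppose all orbits are free. Then $\theta$ fixes no index, so by (C) we may take $v=0$, and $m=z_\rho$ is the image of $-I$. The subgroup of the diagonal torus of $SL(N)$ which is inverted by both $\theta$ and $w$ is a product of copies of $\C^\times$, one for each orbit. It contains $-I$. Hence $m\in(1-\theta)(1-w)H$, and $\tau$ is trivial on this torus by \eqref{e:tau}.

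\emph{Type $A_{N-1}$, unequal rank.}
Now $-\theta$ is a permutation $u'$ commuting with $w$. The coordinates of $v$ satisfy $v_{u'(i)}=-v_i$, and are congruent modulo $\Z$. So they all lie in $\Z$, or all in $\Z+\frac12$.

In the second case neither $u'$ nor $w$ fixes an index. So there is a vector with entries $\pm\frac12$ which is negated by both, and by (C) we may take it for $v$. Then (B) gives $m=(-I)z_\rho=1$.

In the first case we may take $v=0$, and $G(\R)$ is split. Then $m=z_\rho$, which is trivial unless $N=2n$ and $d$ is odd. In that case $G(\R)=SL(2n,\R)$.

\emph{The group $SL(2n,\R)$.}
Choose an irreducible representation $\Pi$ of $GL(2n,\R)$ containing $\pi$. Since $\Pi^*$ also contains $\pi$, it is a twist of $\Pi$ by a character. After twisting $\Pi$ by a power of $|\det|$ we have $\Pi^*\simeq\Pi\otimes(\sgn\det)^k$. Let $B$ be the corresponding form. The restriction of $\Pi$ to $SL(2n,\R)$ is multiplicity free, so $B$ is nondegenerate on $\pi$, and its sign is $\epsilon(\pi)$.

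We compute this sign on the lowest $O(2n)$-type $E$ of $\Pi$, which is unique \cite{V}. Like every representation of $O(2n)$, it has a symmetric invariant form $B_0$. If $k=0$ then $B$ is a multiple of $B_0$.

If $k=1$ then $E$ splits under $SO(2n)$ as $E^+\oplus E^-$, and $B$ is a multiple of $B_0(\cdot,D\,\cdot)$, where $D=\pm1$ on $E^\pm$. The summands are self-dual if $n$ is even, and dual to each other if $n$ is odd. So $B$ has sign $(-1)^n$. For $SL(4,\R)=Spin(3,3)$, where $z_\rho=-1$, this agrees with (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:adjoint}]
An adjoint group is a product of adjoint groups which are absolutely simple or complex, and $\epsilon$ is multiplicative. None of the factors is an exception in Theorem \ref{t:simple}, and $z_\rho=1$.
\end{proof}

\begin{example}\label{ex:sl6}
Let $\pi_0$ be a discrete series representation of $GL(2,\R)$ with trivial central character. Let $\chi_1=|\cdot|^{is_1}$ and $\chi_2=|\cdot|^{is_2}$, with $0<s_1<s_2$. Let $\Pi$ be the irreducible tempered representation of $GL(6,\R)$ induced from
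$$\pi_0\otimes\chi_1\otimes\chi_1\inv\sgn\otimes\chi_2\otimes\chi_2\inv\sgn.$$
Then $\Pi^*\simeq\Pi\otimes\sgn\det\not\simeq\Pi$. So its restriction to $SL(6,\R)$ is irreducible and self-dual. It has trivial central character, and it is symplectic by Theorem \ref{t:simple}(a). Adding further pairs of characters gives such an example for every $SL(4k+2,\R)$ with $k\ge1$. Prasad found the same phenomenon for $SL(6)$ over finite fields \cite{P1}.
\end{example}

\begin{example}\label{ex:packet}
Let $G\subset GU(2,2)\times GL(2)$ be the subgroup on which the similitude factor equals the determinant. Let $\pi_2$ be the principal series of $GL(2,\R)$ induced from $\chi_1\otimes\chi_1\inv\sgn$. It has a skew-symmetric form transforming by $\sgn\det$, by the case $n=k=1$ of the computation above.

Let $\pi_1$ be one of the three discrete series representations of $GU(2,2)$ with the central and infinitesimal characters of the trivial representation. Its restriction to $U(2,2)$ has two summands. These are labelled by one of the sign sequences
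$$({+}{+}{-}{-}),\qquad({+}{-}{+}{-}),\qquad({+}{-}{-}{+})$$
and its negative. The contragredient reverses the sequence. So $\pi_1$ is self-dual, and it is orthogonal by Theorem \ref{t:adjoint}. The summands are dual to each other in the first two cases, and self-dual in the third. Therefore the form on $\pi_1$ which transforms by the sign of the similitude factor is skew-symmetric in the first two cases, and symmetric in the third.

Since $\pi_2\otimes\sgn\det\not\simeq\pi_2$, the three restrictions of $\pi_1\otimes\pi_2$ to $G(\R)$ are irreducible. They lie in a single L-packet, and their indicators are $1$, $1$ and $-1$.
\end{example}

\section{Arthur Packets}\label{s:arthur}

We recall what we need from \cite[Chapters 6, 7, 22, 24]{ABV}. Let $Y$ be the variety of geometric parameters with the infinitesimal character of $\pi$. It has an action of $\wt G$, and an equivariant map to $G^\vee\delta^\vee$. The parameter $\phi$ of $\pi$ defines a point of $Y$ lying over $\exp(\pi i\gamma)\phi(j)$, whose stabilizer has the same component group as $\wt S_\phi$. So $\langle\,\cdot\,,\pi\rangle$ defines an equivariant local system $\mathcal L$ of rank one on the orbit of this point. Let $P$ be its intermediate extension.

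An Arthur parameter $\psi$ defines a point of $Y$, through its Langlands parameter, and a generic conormal vector to the orbit at that point. Both are fixed by $\wt S_\psi\cup\cC_\psi$. The microlocal stalk $V$ of $P$ at this covector carries a representation $\kappa_\pi$ of $\wt S_\psi$ with finite image. The packet of $\psi$ consists of those $\pi$ for which $V\ne0$.

The microlocal stalk is a local relative cohomology group. It is natural for automorphisms of $Y$, and commutes with complex conjugation of coefficients and with tensoring by local systems.

\begin{proposition}\label{p:arthur}
Suppose $\pi$ is self-dual and $c\in\cC_\psi$. Put $\varepsilon=\epsilon(\pi)\chi_\pi(z_\rho)$. There is a conjugate linear automorphism $F$ of $V$ such that, for all $s\in\wt S_\psi$,
\begin{equation}\label{e:F}
F\kappa_\pi(s)F\inv=\eta(s)\kappa_\pi(csc\inv),\qquad F^2=\varepsilon\,\eta(c)\,\kappa_\pi(c^2).
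\end{equation}
\end{proposition}

\begin{proof}
Since $\pi$ is self-dual, $\iota$ preserves $Y$. The covering $\wt G\delta^\vee\to G^\vee\delta^\vee$, together with the sign character $z_\rho$ of its covering group, defines a local system of rank one with structure group $\pm1$. Let $\cN$ be its pullback to $Y$. It is equivariant for $\wt G\rtimes\langle\iota\rangle$. An element $g$ which centralizes a parameter commutes with the corresponding element $e(\gamma/2)$. So it acts on the fiber of $\cN$ at that parameter by $\eta(g)$.

The conjugate linear functor $\mathbb D\mathcal F=\cN\otimes\iota^*\overline{\mathcal F}$ on $\wt G$-equivariant sheaves has square canonically isomorphic to the identity. Suppose we have an isomorphism $\varphi:\mathcal F\to\mathbb D\mathcal F$ with $\mathbb D\varphi\circ\varphi=\varepsilon'\in\R^\times$. Then each $g\in\wt G\iota$ acts by conjugate linear maps $\mathcal F_a\to\cN_{ga}\otimes\mathcal F_{ga}$ ($a\in Y$). The composite of the actions of two such elements is $\varepsilon'$ times the action of their product.

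If $g$ fixes $a$, trivialize $\cN_a$. We obtain a conjugate linear operator on $\mathcal F_a$, and on the microlocal stalk at any generic covector fixed by $g$. It satisfies \eqref{e:F}, with $g$ and $\varepsilon'$ in place of $c$ and $\varepsilon$. The factors $\eta$ come from the action on $\cN_a$.

Apply this to $\mathcal L$ at the point defined by $\phi$, with $g\in\cC_\phi$. The character $\langle\,\cdot\,,\pi\rangle$ is unitary. So $\mathbb D\mathcal L\simeq\mathcal L$ if and only if
$$\eta(s)\langle s,\pi\rangle\langle gsg\inv,\pi\rangle=1\qquad(s\in\wt S_\phi).$$
This says that $\eta(sg)\langle(sg)^2,\pi\rangle$ is independent of $s$, which holds by Theorem \ref{t:main}. So $\varphi$ exists, and we may scale it to make $\varepsilon'=\pm1$.

A conjugate linear automorphism of a line has positive square. Hence $\varepsilon'\eta(g)\langle g^2,\pi\rangle=1$, and Theorem \ref{t:main} gives $\varepsilon'=\varepsilon$. Finally $\varphi$ extends uniquely to $P$, with the same $\varepsilon'$. Taking the microlocal stalk at $\psi$ gives $F$.
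\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arthur}]
Fix $c\in\cC_\psi$, and give $V$ an invariant Hermitian inner product. By \eqref{e:F} and Schur's lemma, $F$ multiplies lengths by a constant. Since $F^2$ is unitary, this constant is $1$. So in an orthonormal basis $F$ is complex conjugation followed by a unitary matrix $U$. By \eqref{e:F},
$$\varepsilon\,\eta(sc)\tr\kappa_\pi((sc)^2)=\tr\bigl((\kappa_\pi(s)F)^2\bigr)=\tr\bigl(\kappa_\pi(s)\,U\,\overline{\kappa_\pi(s)}\,\overline U\bigr).$$
By Schur orthogonality, the mean of the right side over the finite group $\kappa_\pi(\wt S_\psi)$ is $(\dim V)\inv\sum_{i,j}|U_{ij}|^2=1$.
\end{proof}

\end{document}
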